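# Selfish Caching with Coded Placement Is Optimal for Limited User Interests: The Many-User Trade-Off under Linear Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server holds $N$ files, but each of its users will only ever request one of $D$ files that match its own interests. How much can this knowledge reduce the load, and what is lost if users selfishly refuse to cache anything else? With uncoded placement, Brunero and Elia showed that the loss can be unbounded. We answer both questions for many users, arbitrary placement and linear delivery. When all interest sets of size $D$ occur, the optimal trade-off between the cache size $M$ and the load $R$ is exactly
$$M=\sum_{t=1}^{D}(1-R/N)^t$$
whenever $N\ge D(D+1)/2$ or $(M+1)^2\le N-D+1$. This trade-off is attained by selfish coded caches and an uncoded broadcast. For all other parameters the same scheme is within one file of optimal. We also treat every large system in which each file interests a fraction $\delta$ of the users and each user a fraction $\delta$ of the files, which includes the structure of Brunero and Elia. There the optimal selfish and unselfish loads both lie asymptotically between $N/M-1/\delta$ and $N/M$. The main contribution is the converse, which replaces a family of linear broadcasts by a random member of a chain of subspaces.

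## I. Introduction

Caching relieves a congested link by moving part of its traffic to quiet hours. Coded caching, introduced by Maddah-Ali and Niesen (MAN) [1], also uses the caches to cancel interference, and thereby keeps the load bounded as the number of users grows. When every user may request every file, the optimal load is known for uncoded placement [2], [3], and within a factor of about 2 in general [4].

### A. Heterogeneous Interests and Selfish Caching

In practice a user cares about only part of the library, called its *file demand set* (FDS). A placement is *selfish* if each cache depends only on the FDS of its owner. Selfish placement can be strictly suboptimal for two users [5], and exact results for two overlapping FDSs appear in [6]. Libraries made of common files and group-specific files were studied in [7], and their load under uncoded placement is known within a factor of 2 [8]. Location-dependent interests were treated in [9].

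Our starting point is the work of Brunero and Elia [10]. In their structure each file interests $\alpha=\delta K$ of the $K$ users. For $\gamma=M/N$ and integer $K\gamma\le\alpha$, they proved that selfish *uncoded* placement needs a load of at least
$$\frac{K(1-\gamma/\delta)}{K\gamma+1}\big[(K-\alpha)\gamma+1\big].\tag{1}$$
For fixed $\gamma<\delta<1$ this grows linearly in $K$, while the unselfish MAN load stays below $1/\gamma$. Their result leaves open the optimal load for limited interests, and whether that load requires unselfish caches.

### B. Exchanging the Roles of Caches and Broadcasts

In the MAN scheme the caches hold plain subfiles and the broadcast holds sums. A user must therefore store files that it does not want, in order to cancel them. We let the broadcast hold plain subfiles and put the sums in the caches. Each sum then combines subfiles that *the same user* wants under *different demands*, so the placement is automatically selfish.

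This exchange was used for demand-private caching with two files in [11], [12]. Our scheme applies it to the construction of Yu, Maddah-Ali and Avestimehr [3].

### C. Main Contributions

We show that the resulting scheme cannot be improved by unselfish caching, or can be improved only slightly.

- When all FDSs of size $D$ occur among many users, we find the exact trade-off under linear delivery for small FDSs or small caches, and the trade-off within one file otherwise.
- For all large regular structures, including that of [10], we find the optimal load under linear delivery within $1/\delta$ files.

Both converses allow any placement, including nonlinear and unselfish ones. To our knowledge, the first is also the first exact trade-off for overlapping FDSs that allows coded placement, many users and all cache sizes. For nonlinear delivery we prove only a constant-factor bound.

### D. Paper Outline

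Section II gives the model and an example. Section III states the results. Section IV proves the converses and Section V presents the scheme. Section VI concludes, and the appendices contain the deferred proofs.

### E. Notation

We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$ and
$$\psi_D(s)=s+s^2+\dots+s^D .$$
For $x,y\ge0$ we let $x\parallel y=xy/(x+y)$, with $0\parallel0=0$. This function is continuous, jointly concave and nondecreasing in each argument.

## II. System Model

The library $W=(W_1,\dots,W_N)$ consists of independent files, each uniform on $\mathbb F_q^B$. Entropies are measured in files, so $H(W_n)=1$. User $k\in[K]$ has a nonempty FDS $\mathcal F_k\subseteq[N]$. The set of valid demands is $\mathcal D=\mathcal F_1\times\dots\times\mathcal F_K$.

An $(M,R)$ scheme consists of caches $Z_k$ and broadcasts $X_{\mathbf d}$, all functions of $W$, such that
$$H(Z_k)\le M,\qquad H(X_{\mathbf d})\le R,\qquad H(W_{d_k}\mid X_{\mathbf d},Z_k)=0$$
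for all $k\in[K]$ and $\mathbf d\in\mathcal D$. As usual, the users know $\mathbf d$ when they decode. A pair is achievable if it is a limit of the parameters of such schemes, with $q$ and $B$ arbitrary.

The placement is *selfish* if each $Z_k$ is a function of $(W_n)_{n\in\mathcal F_k}$. The delivery is *linear* if each $X_{\mathbf d}$ is a linear function of $W$, and *uncoded* if each $X_{\mathbf d}$ is a list of library symbols. We write
$$R^\star(M)\le R^\star_{\rm lin}(M)\le R^\star_{\rm sel}(M)$$
for the least achievable loads of, respectively, all schemes, schemes with linear delivery, and schemes with selfish placement and uncoded delivery.

### A. Complete and Regular FDS Structures

**Definition 1 (Complete structure).** In the complete $(N,D,\kappa)$ structure, every $D$-subset of $[N]$ is the FDS of exactly $\kappa$ users. The three optimal loads are nondecreasing in $\kappa$. We denote their limits as $\kappa\to\infty$ by $\bar R$, $\bar R_{\rm lin}$ and $\bar R_{\rm sel}$.

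These limits are the worst-case loads over all populations whose FDSs have at most $D$ files. They are also the almost sure limits, as $K\to\infty$, when the users draw their $D$-subsets independently and uniformly.

**Definition 2 (Regular structure).** A structure is $\delta$-regular if each FDS has $\delta N$ files and each file lies in $\delta K$ FDSs.

Complete structures are regular. So is the $(K,\alpha,f)$ structure of [10], which has $f$ files for each $\alpha$-subset of the users.

### B. Understanding Coded Selfish Placement with an Example

Suppose that only three demands can occur. Split every file into thirds. Under demand $i$, the server sends the $i$-th third of every file.

Consider a user who wants file $A$ under demands 1 and 2, and file $B$ under demand 3. This user caches
$$A_1\oplus A_2,\qquad A_3\oplus B_1,\qquad A_3\oplus B_2 .$$
Under demand $i\in\{1,2\}$ it hears $A_i,B_i$ and recovers $A$. Under demand 3 it hears $A_3,B_3$ and recovers $B$.

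The broadcast was not designed for this user. Any number of further users can therefore join, each with its own selfish cache, at no extra load.

## III. The Memory-Load Trade-Off

### A. Theorem Statements

For $M\in[0,D]$, let $R_D(M)$ be the unique solution $R\in[0,N]$ of
$$M=\psi_D(1-R/N).\tag{2}$$

**Theorem 1 (Selfish scheme).** For every FDS structure and every $R\in[0,N]$, the load $R$ is achievable with uncoded delivery and a selfish placement in which user $k$ stores $\psi_{|\mathcal F_k|}(1-R/N)$ files. In particular, if all FDSs have at most $D$ files, then $R^\star_{\rm sel}(M)\le R_D(M)$ for any number of users.

The next theorem is our main result.

**Theorem 2 (Trade-off for complete structures).** Let $1\le D\le N$ and $M\in[0,D]$.

1. If $N\ge D(D+1)/2$ or $(M+1)^2\le N-D+1$, then
$$\bar R_{\rm lin}(M)=\bar R_{\rm sel}(M)=R_D(M).$$
2. For all parameters,
$$\max\Big\{R_D(M)-1,\ \frac{N-D+1}{N}R_D(M)\Big\}\le\bar R_{\rm lin}(M)\le\bar R_{\rm sel}(M)\le R_D(M).$$

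For $0<\gamma<\delta$, let $R_\infty(\gamma,\delta)$ be the positive solution $R$ of
$$\gamma=\frac{1-e^{-\delta R}}{R}.$$
Take $D=\delta N$. Comparing the sum in (2) with $\int_0^De^{-tR/N}dt$ shows that $R_D(\gamma N)\le R_\infty(\gamma,\delta)$, and that $R_D(\gamma N)\to R_\infty(\gamma,\delta)$ as $N\to\infty$.

**Theorem 3 (Regular structures).** Fix $0<\gamma<\delta\le1$. Along any sequence of $\delta$-regular structures with $K,N\to\infty$,
$$\frac1\gamma-\frac1\delta\le\liminf R^\star_{\rm lin}(\gamma N)\le\limsup R^\star_{\rm sel}(\gamma N)\le R_\infty(\gamma,\delta)<\frac1\gamma .$$

**Proposition 1 (Unrestricted delivery).** For complete structures, $R_D(M)\le2\bar R(M)+2$.

*Proof.* Theorem 1 is proved in Section V, and it gives the upper bounds in Theorems 2 and 3. Their lower bounds are proved in Section IV. Proposition 1 is proved in Appendix C. ∎

### B. Comments on the Results

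*1) Comparison with uncoded selfish caching and with MAN.* The table considers the structure of [10] with $K=100$ and $\alpha=40$.

| $\gamma$ | Selfish uncoded placement, lower bound (1) | Unselfish MAN scheme | Selfish coded placement, upper bound $R_\infty$ |
|---|---|---|---|
| 0.1 | 47.7 | 8.2 | 9.8 |
| 0.2 | 31.0 | 3.8 | 4.0 |
| 0.3 | 15.3 | 2.3 | 1.5 |

The last column does not depend on $K$. The unbounded loss in (1) thus comes from requiring the caches to be both selfish and uncoded. The selfish scheme even beats the many-user MAN load $1/\gamma-1$ whenever $(1+R_\infty)e^{-\delta R_\infty}>1$.

*2) Sharpness of Theorem 3.* If $1/\delta$ is an integer, split the users and the files into $1/\delta$ separate communities and run MAN in each. This attains the lower end of the interval. By Theorem 2, complete structures come within one file of $R_\infty$. Hence no bound that depends only on $\gamma$ and $\delta$ can be much tighter.

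*3) Unequal users.* The broadcast in Theorem 1 is the same for all FDS sizes. Consider several complete populations with parameters $(D_j,M_j)$, each satisfying a condition of Theorem 2.1. Their joint optimal load under linear delivery is then $\max_jR_{D_j}(M_j)$.

## IV. Proof of the Converses in Theorems 2 and 3

We work over the prime subfield of $\mathbb F_q$. A subspace $U$ of linear functionals on the library is identified with the random variable formed by their values. Files and linear broadcasts are such subspaces, and $W$ is the whole space. Since $H(U)$ is proportional to $\dim U$,
$$H(U+V)+H(U\cap V)=H(U)+H(V).$$
Caches need not be subspaces. When subspaces are chosen at random, entropies are computed for each fixed choice and $\mathbb E$ averages over the choices.

### A. Main Proof

A genie will reveal files and broadcasts in turn, and we add up what each step reveals about a cache. Revealing actual broadcasts loses a factor of 2 (Appendix C), because later broadcasts may be independent of earlier ones. Our genie reveals a substitute instead. On average the substitute is as large as a broadcast and at least as informative about any cache, but it must also overlap later broadcasts.

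#### 1) Replacing Broadcasts by Nested Subspaces

**Lemma 1.** To any subspaces $U,X_1,\dots,X_m$ one can assign subspaces $V_\lambda\supseteq U$, $\lambda\in(0,m)$, such that the following hold when $\lambda$ is drawn uniformly and independently of everything else.

(a) $\mathbb E\,H(V_\lambda\mid U)=\frac1m\sum_iH(X_i\mid U)$.

(b) $\mathbb E\,I(Z;V_\lambda\mid U)\ge\frac1m\sum_iI(Z;X_i\mid U)$ for every function $Z$ of the library.

(c) If $U,X_0,\dots,X_m$ are random and $X_0,\dots,X_m$ are exchangeable given $U$, then
$$\mathbb E\,H(X_0\mid V_\lambda)\le\Big(1+\frac1m\Big)\Big(\mathbb E\,H(X_0\mid U)\parallel\mathbb E\,H(W\mid X_0,U)\Big).$$

*Proof.* See Appendix A. ∎

#### 2) Constructing the Genie

Partition the files into blocks $Q_1,\dots,Q_\ell$. Fix $T\le\ell$ and subspaces $X_1,\dots,X_{Tm}$. A *schedule* $\omega$ consists of distinct block indices $n_1,\dots,n_T$ and an ordering of $[Tm]$. Cut this ordering into consecutive batches $\mathcal I_1,\dots,\mathcal I_T$ of size $m$.

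Start from $U_0=0$. At step $t$, put $U_t^-=U_{t-1}+Q_{n_t}$. Let $U_t$ be the subspace given by Lemma 1 for $U_t^-$ and $(X_i)_{i\in\mathcal I_t}$, with a fresh uniform parameter $\lambda_t$.

Fix $\omega$, the parameters $\lambda_1,\dots,\lambda_{t-1}$, and a function $Z$ of the library. Lemma 1(b) and the chain rule give
$$\mathbb E_{\lambda_t}I(Z;U_t\mid U_{t-1})\ge\frac1m\sum_{i\in\mathcal I_t}I(Z;Q_{n_t},X_i\mid U_{t-1})\ge\frac1m\sum_{i\in\mathcal I_t}I(Z;Q_{n_t}\mid X_i,U_{t-1}).$$
Let $X^{(t)}=X_i$ with $i$ uniform on $\mathcal I_t$. The $U_t$ are nested, so summing over $t$ gives, for every fixed $\omega$ and $Z$,
$$H(Z)\ge\sum_{t=1}^T\mathbb E\big[I(Z;Q_{n_t}\mid X^{(t)},U_{t-1})\,\big|\,\omega\big].\tag{3}$$

#### 3) Constructing the Optimization Problem

Now draw $\omega$ uniformly. Put $\ell_t=\ell-t+1$ and
$$\begin{aligned}
u_t&=\mathbb E\,H(W\mid X^{(t)},U_{t-1}),& h_t&=\mathbb E\,H(X^{(t)}\mid U_{t-1}),\\
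p_t&=\mathbb E\,H(Q_{n_t}\mid X^{(t)},U_{t-1}),& h_t^-&=\mathbb E\,H(X^{(t)}\mid U_t^-).
\end{aligned}$$
By the chain rule,
$$\mathbb E\,H(W\mid U_{t-1})=u_t+h_t,\qquad \mathbb E\,H(W\mid X^{(t)},U_t^-)=u_t-p_t,\qquad \mathbb E\,H(W\mid U_t^-)=u_t-p_t+h_t^- .$$

Given the earlier steps and $X^{(t)}$, the index $n_t$ is uniform over the $\ell_t$ unused blocks. These blocks together with $U_{t-1}$ span $W$. Subadditivity of entropy, with and without conditioning on $X^{(t)}$, therefore gives
$$\frac{u_t}{\ell_t}\le p_t\le u_t,\tag{4}$$
$$u_t-p_t+h_t^-\le\Big(1-\frac1{\ell_t}\Big)(u_t+h_t),\qquad h_t^-\le h_t.\tag{5}$$
The last inequality holds because $U_t^-\supseteq U_{t-1}$.

Let $t<T$. Given the earlier steps and $n_t$, the subspace $U_t^-$ is fixed and the unused indices of $[Tm]$ are in uniformly random order. Hence $X^{(t+1)}$ and the members of batch $t$ are exchangeable given $U_t^-$. Parts (a) and (c) of Lemma 1 yield
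$$u_{t+1}+h_{t+1}=u_t-p_t,\qquad h_{t+1}\le\Big(1+\frac1m\Big)\big((u_t-p_t)\parallel h_t^-\big).\tag{6}$$

Call a nonnegative sequence $(u_t,h_t,p_t,h_t^-)_{t\le T}$ *admissible* if it satisfies (4)–(6) with the factor $1+1/m$ removed. The constraints are closed and homogeneous. Thus any limit of the sequences above as $m\to\infty$, rescaled or not, is admissible.

#### 4) Solving the Optimization Problem

**Lemma 2.** For an admissible sequence, let $g=u_1+h_1$ and $P=\sum_{t=1}^Tp_t$.

(a) If $s\in[0,1]$ and $\psi_k'(s)\le\ell-T+k$ for all $k\in[T]$, then
$$P\ge\frac{g\,\psi_T(s)+(u_1-sg)\,\psi_T'(s)}{\ell}.$$

(b) If $h_1\le h<g$ and $c=\ell h/(g-h)$, then
$$P\ge\frac g\ell\sum_{t=1}^T\prod_{j=1}^t\frac{\ell_j}{\ell_j+c}=\frac g{1+c}\Big(1-\prod_{j=1}^T\frac{\ell_j-1}{\ell_j+c}\Big).$$

*Proof.* See Appendix B. ∎

### B. Selection of Demands for Complete Structures

Let $R=\bar R_{\rm lin}(M)$. We may assume $R<N$, since $R_D(M)\le N$. Take single files as blocks, so that $\ell=N$, and take $T=D$.

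For each $m$, set $\kappa=D!\,(Dm)!$ and choose an $(M+1/m,R+1/m)$ scheme with linear delivery. Assign to each schedule $\omega$ its own user, whose FDS is $\{n_1,\dots,n_D\}$. For $i\in[Dm]$, define a demand in which this user requests $W_{n_t}$, where $\mathcal I_t$ is the batch of $\omega$ that contains $i$. Let $X_i$ be the broadcast for this demand.

Apply (3) to the cache of the user assigned to $\omega$. By decodability, each mutual information in (3) equals $H(W_{n_t}\mid X^{(t)},U_{t-1})$. Averaging over $\omega$ gives $\sum_tp_t\le M+1/m$. All quantities lie in $[0,N]$, so a subsequential limit as $m\to\infty$ is an admissible sequence with
$$g=N,\qquad h_1\le R,\qquad P\le M.$$

*Proof of Theorem 2.1.* Put $s=1-R_D(M)/N$, so that $\psi_D(s)=M$. Let $k\le D$. If $N\ge D(D+1)/2$, then
$$\psi_k'(s)\le k+\binom k2\le k+N-D.$$
If $(M+1)^2\le N-D+1$, then
$$\psi_k'(s)\le(1+s+\dots+s^{k-1})^2\le(1+M)^2\le N-D+k.$$
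In both cases Lemma 2(a) gives $M\ge M+(u_1/N-s)\psi_D'(s)$. Since $\psi_D'(s)\ge1$, we get $u_1\le sN$. Hence $R\ge h_1=N-u_1\ge R_D(M)$. ∎

*Proof of Theorem 2.2.* Apply Lemma 2(b) with $h=R$, so that $N/(N+c)=1-R/N$.

In the second expression of that lemma, each factor is at most
$$s_1=\frac{N-1}{N+c}=\Big(1-\frac1N\Big)\Big(1-\frac RN\Big)\ge1-\frac{R+1}N.$$
Also $N/(1+c)\ge s_1/(1-s_1)$. Hence $M\ge\psi_D(s_1)$, which gives $R_D(M)\le N(1-s_1)\le R+1$.

In the first expression, each factor is at least $s_2=\ell_D/(\ell_D+c)$. Hence $M\ge\psi_D(s_2)$. Since $\ell_D\le N$,
$$\ell_D(1-s_2)=\ell_D\parallel c\le N\parallel c=R.$$
Thus $R_D(M)\le N(1-s_2)\le NR/(N-D+1)$. ∎

### C. Selection of Demands for Regular Structures

Let $R=\liminf R^\star_{\rm lin}(\gamma N)$, which is finite by Theorem 1. Along a subsequence, choose schemes with linear delivery, cache size $\gamma N+o(1)$ and load $R+o(1)$. Fix integers $\ell>\delta R$, $m$ and $\kappa$, and take $T=\ell$. There are $\Pi=\ell!\,(\ell m)!$ schedules.

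*Groups of users.* For $K\ge\kappa\Pi$, assign disjoint random groups of $\kappa$ users to the schedules. Let $\delta_{n,\omega}$ be the fraction of group $\omega$ that is interested in file $n$. It has mean $\delta$ and variance at most $1/\kappa$. We can therefore fix the groups so that
$$\mathbb E_\omega\sum_{n=1}^N|\delta_{n,\omega}-\delta|\le N/\sqrt\kappa .$$

*Blocks of files.* The selected FDSs divide the library into at most $2^{\kappa\Pi}$ Venn cells. Spread each cell as evenly as possible over $\ell$ blocks. Every selected user then has at most $b=\lceil\delta N/\ell\rceil+2^{\kappa\Pi}$ files of interest in each block.

*Demands.* For each $i\in[\ell m]$, form $b$ demands as follows. Each user of group $\omega$ requests in turn all its files in $Q_{n_t}$, where $i\in\mathcal I_t$. All remaining requests are arbitrary valid ones. Let $X_i$ be the span of these $b$ broadcasts, so that $H(X_i)\le b(R+o(1))$.

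Fix $\omega$ and $t$, and write $Y=(X^{(t)},U_{t-1})$. For a user $k$ in group $\omega$, decodability gives
$$I(Z_k;Q_{n_t}\mid Y)\ge H\big((W_n)_{n\in\mathcal F_k\cap Q_{n_t}}\mid Y\big)\ge\sum_{n\in\mathcal F_k\cap Q_{n_t}}e_n .$$
Here $e_n\in[0,1]$ is the entropy of $W_n$ given $Y$ and all lower-numbered files of the block. Since $\sum_{n\in Q_{n_t}}e_n=H(Q_{n_t}\mid Y)$, the average of the right-hand side over the group is at least
$$\delta H(Q_{n_t}\mid Y)-\sum_{n\in Q_{n_t}}|\delta_{n,\omega}-\delta|.$$
Averaging (3) over the group and over $\omega$ now gives
$$\gamma N+o(1)\ge\delta\sum_tp_t-N/\sqrt\kappa .$$

Divide by $N$. Take subsequential limits, first along the structures and then as $m,\kappa\to\infty$. We obtain an admissible sequence with $g=1$, $h_1\le\delta R/\ell$ and $\delta P\le\gamma$. For $T=\ell$, the product in the second expression of Lemma 2(b) vanishes. Hence
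$$\gamma\ge\frac{\delta}{1+c},\qquad c=\frac{\delta R}{1-\delta R/\ell}.$$
Letting $\ell\to\infty$ gives $R\ge1/\gamma-1/\delta$, which proves the lower bound of Theorem 3. ∎

## V. The Selfish Scheme of Theorem 1

We use binary files. It suffices to treat rational $r=R/N\in(0,1)$, since the other values are limits of these. The scheme is that of [3], with the valid demands playing the role of the users.

### A. Cache Placement

For a suitable file size $B$, split each file into subfiles $W_{n,\mathcal T}$, $\mathcal T\subseteq\mathcal D$, of relative size $r^{|\mathcal T|}(1-r)^{|\mathcal D|-|\mathcal T|}$. Fix a user $k$. For nonempty $\mathcal S\subseteq\mathcal D$, define
$$Y_{\mathcal S}=\bigoplus_{\mathbf d\in\mathcal S}W_{d_k,\,\mathcal S\setminus\{\mathbf d\}} .$$
These sums involve only files in $\mathcal F_k$.

For each $n\in\mathcal F_k$, choose one demand $\mathbf d^n$ in which user $k$ requests file $n$. Let $\mathcal L$ be the set of chosen demands. The user stores the sums $Y_{\mathcal S}$ with $\mathcal S\cap\mathcal L\ne\emptyset$. Their total size is
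$$\sum_{\mathcal S\cap\mathcal L\ne\emptyset}r^{|\mathcal S|-1}(1-r)^{|\mathcal D|-|\mathcal S|+1}=\frac{1-r}r\big(1-(1-r)^{|\mathcal F_k|}\big)=\psi_{|\mathcal F_k|}(1-r).$$

The stored sums determine all the others. This is the redundancy lemma of [3], and we include a short proof. Fix a set size $j$ and one bit position, and work in the ring $\mathbb F_2[x_{\mathbf d}:\mathbf d\in\mathcal D]/(x_{\mathbf d}^2)$. Write $x^{\mathcal S}=\prod_{\mathbf d\in\mathcal S}x_{\mathbf d}$ and $y_n=\sum_{\mathbf d:\,d_k=n}x_{\mathbf d}$. Then
$$\sum_{|\mathcal S|=j}Y_{\mathcal S}\,x^{\mathcal S}=\sum_{n\in\mathcal F_k}y_n\sum_{|\mathcal T|=j-1}W_{n,\mathcal T}\,x^{\mathcal T}.$$
Every linear form in this ring has square zero. Hence the substitution $x_{\mathbf d^n}\mapsto y_n+x_{\mathbf d^n}$, with the other variables fixed, defines a ring homomorphism $\pi$. It satisfies $\pi(y_n)=0$ for every $n$. Applying $\pi$ gives
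$$\sum_{|\mathcal S|=j,\ \mathcal S\cap\mathcal L=\emptyset}Y_{\mathcal S}\,x^{\mathcal S}=\sum_{|\mathcal S|=j,\ \mathcal S\cap\mathcal L\ne\emptyset}Y_{\mathcal S}\,\pi(x^{\mathcal S}).$$
Comparing coefficients recovers the sums that were not stored.

### B. Delivery

Under demand $\mathbf d$, the server sends every $W_{n,\mathcal T}$ with $n\in[N]$ and $\mathbf d\in\mathcal T$. The load is $Nr=R$.

User $k$ still needs the subfiles $W_{d_k,\mathcal T}$ with $\mathbf d\notin\mathcal T$. Each of them is a term of $Y_{\mathcal T\cup\{\mathbf d\}}$. Every other term of that sum has $\mathbf d$ in its index set and has been broadcast. The user therefore decodes its file, which proves Theorem 1. ∎

## VI. Conclusions

Under linear delivery and with many users, coded placement makes selfishness nearly free. For complete structures it costs nothing when the FDSs or the caches are small, and at most one file in general. For every large regular structure it costs at most $1/\delta$ files.

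Three questions remain. We do not know whether nonlinear delivery can beat (2). For the particular structure of [10], the gap in Theorem 3 is open. Finally, our converse uses very many users and our scheme very many subfiles, and we have not tried to reduce either number.

## Appendix A: Proof of Lemma 1

The chain below is a principal partition, or Harder–Narasimhan filtration; see [13] for the version on sets. For $V\supseteq U$ and $\lambda\ge0$, let
$$\phi_\lambda(V)=\sum_{i=1}^mH(X_i\mid V)+\lambda H(V\mid U),\qquad\mu(\lambda)=\min_{V\supseteq U}\phi_\lambda(V).$$
The function $\phi_\lambda$ is submodular, because $H(X_i+V)$ is submodular in $V$ and $H(V)$ is modular. Its minimizers are therefore closed under sums. Let $V_\lambda$ be the largest one.

*A comparison principle.* Let $\chi$ be strictly increasing under inclusion, and let $V'$ minimize $\phi_\lambda+\chi$. Then $V'\subseteq V_\lambda$. Indeed,
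$$\phi_\lambda(V'\cap V_\lambda)\le\phi_\lambda(V')+\phi_\lambda(V_\lambda)-\phi_\lambda(V'+V_\lambda)\le\phi_\lambda(V'),$$
so otherwise $V'\cap V_\lambda$ would be strictly better than $V'$. In particular, $V_\lambda$ decreases as $\lambda$ grows.

*Part (a).* The function $\mu$ is piecewise linear, with derivative $H(V_\lambda\mid U)$ except at finitely many points. Taking $V=W$ gives $\mu(0)=0$. Since $\phi_m(V)=\sum_iH(X_i+V\mid U)$ is smallest at $V=U$, we have $\mu(m)=\sum_iH(X_i\mid U)$, and $V_\lambda=U$ for $\lambda>m$. Integrating $\mu'$ over $(0,m)$ proves (a).

*Part (b).* We first show that for $V=V_\lambda$ and every $Z$,
$$\sum_iI(X_i;V\mid Z,U)\ge\lambda H(V\mid Z,U).\tag{7}$$
Let $A_i=(X_i+U)\cap V$. For $U\subseteq V'\subseteq V$, the modular law gives $A_i+V'=(X_i+V')\cap V$. Hence $H(A_i\mid V')=H(X_i\mid V')-H(X_i\mid V)$. The minimality of $V$ yields
$$\sum_iH(A_i\mid V')\ge\lambda H(V\mid V').\tag{8}$$

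Passing from subspaces $V'$ to an arbitrary $Z$ is a discrete Brascamp–Lieb inequality [14]. We prove it by the doubling argument; compare [15]. Fix the values of $Z$ and $U$. After a translation, the value of $V$ is a random element $\xi$ of $G=(V/U)^*$, and the value of $A_i$ is its restriction $\pi_i\xi$. Put
$$\Delta(\xi)=\sum_iH(\pi_i\xi)-\lambda H(\xi).$$

Among all laws on $G$ that minimize $\Delta$, choose one of largest entropy. Let $\xi,\xi'$ be independent with this law. Then
$$H(\xi+\xi')+H(\xi\mid\xi+\xi')=2H(\xi),\qquad H(\pi_i(\xi+\xi'))+H(\pi_i\xi\mid\xi+\xi')\le2H(\pi_i\xi).$$
So $\Delta(\xi+\xi')$, plus the average of $\Delta$ over the conditional laws of $\xi$ given $\xi+\xi'$, is at most $2\min\Delta$. Thus $\xi+\xi'$ is also a minimizer, and our choice forces $H(\xi+\xi')=H(\xi)$.

It follows that $\xi+\xi'$ is independent of $\xi'$. The law of $\xi$ is then invariant under differences of points of its support, so it is uniform on a coset of a subgroup. Over a prime field, this subgroup is the annihilator of some $V'/U$. Hence
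$$\min\Delta=\sum_iH(A_i\mid V')-\lambda H(V\mid V')\ge0$$
by (8). Averaging over the values of $Z$ and $U$ gives $\sum_iH(A_i\mid Z,U)\ge\lambda H(V\mid Z,U)$. Since $A_i$ is a function both of $(X_i,U)$ and of $V$, this proves (7).

Now let $V^j=V_{jm/J}$ for $j\in[J+1]$, so that $V^{J+1}=U$. Apply (7) to $V^j$, with $(Z,V^{j+1})$ in place of $Z$, and sum over $j\in[J]$. The chain rule gives
$$\sum_iH(X_i\mid Z,U)\ge\sum_{j=1}^J\frac{jm}JH(V^j\mid Z,V^{j+1})=\frac mJ\sum_{j=1}^JH(V^j\mid Z,U).$$
Letting $J\to\infty$ gives $\frac1m\sum_iH(X_i\mid Z,U)\ge\mathbb E\,H(V_\lambda\mid Z,U)$. Subtracting this from (a) proves (b).

*Part (c).* Define $\phi^+_\nu$, $\mu^+$ and $V^+_\nu$ in the same way from all of $X_0,\dots,X_m$. They are symmetric in these subspaces. For $\nu>\lambda+1$, the difference
$$\phi^+_\nu(V)-\phi_\lambda(V)=H(X_0+V\mid U)+(\nu-\lambda-1)H(V\mid U)$$
is strictly increasing. Hence $V_\nu^+\subseteq V_\lambda$, and
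$$\int_0^mH(X_0\mid V_\lambda)\,d\lambda\le\int_0^{m+1}H(X_0\mid V^+_\nu)\,d\nu.\tag{9}$$

Let $w=H(W\mid U)$ and $v(\nu)=H(V_\nu^+\mid U)\in[0,w]$. By (a), the mean of $v$ on $(0,m+1)$ is $\bar h=\frac1{m+1}\sum_{i=0}^mH(X_i\mid U)$. Moreover,
$$\sum_{i=0}^mH(X_i\mid V^+_\nu)=\mu^+(\nu)-\nu v(\nu)=\int_0^\nu\big(v(\nu')-v(\nu)\big)\,d\nu'.$$
For $x,y\in[0,w]$ with $w>0$, we have $|x-y|\le x+y-2xy/w$. Therefore
$$\int_0^{m+1}\sum_{i=0}^mH(X_i\mid V^+_\nu)\,d\nu=\frac12\iint|v(\nu')-v(\nu)|\,d\nu'\,d\nu\le(m+1)^2\big(\bar h\parallel(w-\bar h)\big).$$
This also holds trivially when $w=0$.

Take expectations. By exchangeability, the $m+1$ terms on the left have equal means. Also $\mathbb E\bar h=\mathbb E\,H(X_0\mid U)$ and $\mathbb E(w-\bar h)=\mathbb E\,H(W\mid X_0,U)$. Concavity of $\parallel$ and (9) now give (c). ∎

## Appendix B: Proof of Lemma 2

Write $P_t=\sum_{j\ge t}p_j$, $g_t=u_t+h_t$ and $v_t=u_t-p_t$. Both parts are proved by backward induction on $t$.

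*Part (a).* Let $a_k=\psi_k'(s)$ and $b_k=s\psi_k'(s)-\psi_k(s)$. From $\psi_k=s(1+\psi_{k-1})$ we get $a_1=1$, $b_1=0$ and
$$a_k-1=2sa_{k-1}-b_{k-1},\qquad b_k=s^2a_{k-1}\ge0.$$
We claim that
$$P_t\ge\frac{a_ku_t-b_kg_t}{\ell_t},\qquad k=T-t+1.$$
For $t=T$ this is (4).

For $t<T$, let $g^-=v_t+h_t^-$. By (6), $g_{t+1}=v_t$ and
$$u_{t+1}\ge v_t-(v_t\parallel h_t^-)=\frac{v_t^2}{g^-}\ge2sv_t-s^2g^- .$$
The resulting inequality is trivial if $g^-=0$. By (5), $g^-/\ell_{t+1}\le g_t/\ell_t$. The induction hypothesis therefore gives
$$P_t\ge p_t+\frac{(a_k-1)(u_t-p_t)}{\ell_t-1}-\frac{b_kg_t}{\ell_t}.$$
The assumption of the lemma says that $a_k\le\ell_t$, so the right-hand side is nondecreasing in $p_t$. Substituting $p_t\ge u_t/\ell_t$ proves the claim. The case $t=1$ is (a).

*Part (b).* Let $f_t(0,y)=0$ and, for $u>0$ and $y\ge0$,
$$f_t(u,y)=\frac u{\ell_t}\sum_{j=t}^T\ \prod_{i=t+1}^j\Big(1+\frac{\ell_ty}{\ell_iu}\Big)^{-1}.$$
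This function is homogeneous of degree one, nondecreasing in $u$ and nonincreasing in $y$. We claim that $P_t\ge f_t(u_t,h_t)$. For $t=T$ this is (4).

Let $t<T$. Define $F(0)=0$ and $F(v)=v\,\Phi(h_t/v)$ for $v>0$, where
$$\Phi(x)=\frac1{\ell_{t+1}}\sum_{j=t+1}^T\ \prod_{i=t+1}^j\Big(1+\frac{\ell_{t+1}x}{\ell_i}\Big)^{-1}.$$
By (5) and (6), $h_{t+1}\le v_t\parallel h_t$ and $u_{t+1}\ge v_t-(v_t\parallel h_t)$. For $v_t>0$, monotonicity and homogeneity give
$$P_{t+1}\ge f_{t+1}(u_{t+1},h_{t+1})\ge\frac{v_t}{v_t+h_t}f_{t+1}(v_t,h_t)=F(v_t).$$
For $v_t=0$, the inequality $P_{t+1}\ge F(v_t)$ is trivial.

The function $\Phi$ is a sum of products of log-convex functions, so it is convex. Also $0\le\Phi\le(T-t)/\ell_{t+1}\le1$. Hence $v-F(v)$ is concave and nonnegative on $[0,\infty)$, and therefore nondecreasing. By (4), $v_t\le u_t\ell_{t+1}/\ell_t$. Thus
$$P_t\ge u_t-\big(v_t-F(v_t)\big)\ge\frac{u_t}{\ell_t}+F\Big(\frac{u_t\ell_{t+1}}{\ell_t}\Big)=f_t(u_t,h_t),$$
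which proves the claim.

Let $q_t=\prod_{j=1}^t\ell_j/(\ell_j+c)$, with $q_0=1$. Since $g-h=g\ell/(\ell+c)$,
$$P\ge f_1(g-h,h)=\frac g\ell\sum_{t=1}^Tq_t .$$
Finally, $(1+c)q_t=\ell_tq_{t-1}-\ell_{t+1}q_t$. The sum telescopes to $(\ell-\ell_{T+1}q_T)/(1+c)$, which gives the second expression. ∎

## Appendix C: Proof of Proposition 1

This is a standard chain-rule argument, similar to those in [4]. Take $\kappa=D!$ and any $(M,R)$ scheme. Assign one user to each sequence $(n_1,\dots,n_D)$ of distinct files. Let $X_t$ be the broadcast when every user requests the $t$-th file of its sequence.

Put $Y_t=(X_1,\dots,X_t,W_{n_1},\dots,W_{n_{t-1}})$. The cache $Z$ of the assigned user satisfies
$$M\ge\sum_{t=1}^DI(Z;W_{n_t}\mid Y_t)=\sum_{t=1}^DH(W_{n_t}\mid Y_t).$$
Averaged over $n_t$, the $t$-th term is at least $H(W\mid Y_t)/N$. With $x=(R+1)/N$, we obtain
$$M\ge\sum_{t=1}^D(1-tx)^+ .$$
By continuity, this also holds for $R=\bar R(M)$.

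If $x\ge1/2$, then $R_D(M)\le N\le2(R+1)$. Otherwise, consider the differences $(1-tx)^+-(1-2x)^t$. They are concave in $t$ on $[0,1/x]$, zero at $t=0$, and negative for $t\ge1/x$. So they change sign once, from nonnegative to negative. Their sum over all $t\ge1$ is nonnegative, because
$$\sum_{t\ge1}(1-tx)^+\ge\frac1{2x}-1=\sum_{t\ge1}(1-2x)^t .$$
Every partial sum is therefore nonnegative. Hence $M\ge\psi_D(1-2x)$, that is, $R_D(M)\le2(R+1)$. ∎

## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[2] K. Wan, D. Tuninetti, and P. Piantanida, "An index coding approach to caching with uncoded cache placement," *IEEE Trans. Inf. Theory*, 2020.

[3] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," *IEEE Trans. Inf. Theory*, 2018.

[4] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, 2019.

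[5] C.-H. Chang and C.-C. Wang, "Coded caching with heterogeneous file demand sets — The insufficiency of selfish coded caching," in *Proc. IEEE ISIT*, 2019.

[6] C.-H. Chang, C.-C. Wang, and B. Peleato, "On coded caching for two users with overlapping demand sets," in *Proc. IEEE ICC*, 2020.

[7] C. Zhang, S. Wang, V. Aggarwal, and B. Peleato, "Coded caching with heterogeneous user profiles," arXiv:2201.10646.

[8] F. Brunero and P. Elia, "On the optimality of coded caching with heterogeneous user profiles," arXiv:2210.06066.

[9] K. Wan, M. Cheng, M. Kobayashi, and G. Caire, "On the optimal memory-load tradeoff of coded caching for location-based content," *IEEE Trans. Commun.*, 2022.

[10] F. Brunero and P. Elia, "Unselfish coded caching can yield unbounded gains over symmetrically selfish caching," arXiv:2109.04807; journal version in *IEEE Trans. Inf. Theory*, 2022.

[11] V. R. Aravind, P. Sarvepalli, and A. Thangaraj, "Subpacketization in coded caching with demand privacy," arXiv:1909.10471.

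[12] Q. Lu, N. Liu, and W. Kang, "Demand private coded caching: The two-file case," arXiv:2404.06884.

[13] S. Fujishige, *Submodular Functions and Optimization*, 2nd ed. Elsevier, 2005.

[14] J. Bennett, A. Carbery, M. Christ, and T. Tao, "Finite bounds for Hölder–Brascamp–Lieb multilinear inequalities," *Math. Res. Lett.*, 2010.

[15] C. W. Lau and C. Nair, "An extension of the unified Brascamp–Lieb and the entropy power inequality to finite Abelian groups," manuscript.
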